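# Measurable Angle of Light Ray in Kerr Spacetime to All Orders: Convergence up to the Edge of the Shadow

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the angle under which an observer at finite distance sees a light ray in Kerr spacetime. Arakida obtained this angle for equatorial rays, to second order in the mass $m$ and spin parameter $a$, and to first order in the velocity of the observer. We treat every inclination, every $|a|\le m$ and every velocity, to all orders in $m$.

We prove that the two integrals which carry the whole mass dependence of the angular motion are Stieltjes functions of $m$. Their weak-field series therefore have terms of a single sign, which we give explicitly. The radius of convergence is exactly the mass $m_c$ at which the ray would be captured. Keeping $N$ terms determines the measurable angle to within an explicit multiple of $(m/m_c)^N$. For any observer at $r>4m$, the series converge on the whole sky outside the shadow.

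Arakida's static formula follows from the lowest orders. His factor $1+bv^\phi/2$ for transverse motion, with $b$ the impact parameter and $v^\phi=d\phi/dt$, is found to hold only for $|bv^\phi|\ll(2m/b)^2$.

## 1. Introduction

The bending of light has served as a test of general relativity since the eclipse of 1919 [1]. Proposed missions such as LATOR aim at an accuracy of $10^{-14}$ rad [2], while images of black holes involve rays deflected through large angles. In both regimes one needs to know how far a weak-field formula can be trusted.

Null geodesics around a rotating black hole are separable [3] and can be written in elliptic functions [4]. Their weak-field expansion has been carried far. Huang and Jia [5] treated equatorial rays with source and observer at finite distance, through ninth order. They stated that their series converges down to the critical impact parameter because the exact angle stays finite until then, but this argument does not exclude complex singularities. Damgaard et al. [6] gave a formula for every order in the mass, exact in the spin, for equatorial scattering between points at infinity. Jiang, Xu and Jia [7] expanded the deflection of inclined rays at finite distance and gave the leading orders.

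More is known without rotation. All coefficients of the Schwarzschild deflection angle are available [8, 9], and the photon sphere limits their convergence [9]. Pantig and Övgün [10] also constructed a different series, not a power series in the mass, whose error is uniformly bounded for Schwarzschild rays with both ends at infinity. To our knowledge, neither the domain of convergence nor a remainder bound has been proved for the weak-field series of a general Kerr ray.

The motion of the observer enters through the general relativistic aberration equation [11, 12], and its effect on the shadow has been studied in [13]. Arakida [14] combined this equation with an equatorial trajectory of second order. He obtained the measurable angle as a function of the azimuth of a slowly moving observer, and later included a cosmological constant [15].

Here we remove the restrictions on inclination, spin, velocity and order in [14], and we prove convergence with explicit error bounds. From [5] we take the idea of using a local angle as the integration variable and of applying Lagrange inversion. We measure that angle in the Carter frame [16] rather than the static frame. The radial equation is then linear in the mass for every inclination, and this leads to the positive integral representation (20) on which our results rest.

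Section 2 derives the trajectory, and Section 3 recalls the aberration equation. Section 4 gives the measurable angle for arbitrary, static, radially moving and transversely moving observers. Section 5 concludes.

## 2. Light Trajectory in Kerr Spacetime

### 2.1. Equations of Motion

With $G=c=1$, the metric in Boyer–Lindquist coordinates is

$$
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2, \tag{1}
$$

where $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2mr+a^2$. We assume $m>0$ and $|a|\le m$. The outer horizon lies at $r_+\ge|a|$.

A ray is labelled by $b=L/E$ and by $K=\eta+(b-a)^2$, where $\eta$ is the Carter constant divided by $E^2$. In terms of the Mino parameter, $d\tau=E\,d\lambda/\Sigma$, it obeys [3, 4]

$$
\left(\frac{dr}{d\tau}\right)^2=\Pi^2-K\Delta,\qquad \Pi=r^2+j,\qquad j=a(a-b), \tag{2}
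$$

$$
\left(\frac{d\theta}{d\tau}\right)^2=K-\left(\frac{b}{\sin\theta}-a\sin\theta\right)^2,\qquad
\frac{d\phi}{d\tau}=\left(\frac{b}{\sin^2\theta}-a\right)+\frac{a\Pi}{\Delta}. \tag{3}
$$

We call the ray *scattered* if the largest zero $r_0$ of the right-hand side of Eq. (2) is simple and exceeds $r_+$. Then $K>0$, and the ray comes from infinity, passes its pericenter $r_0$ and returns to infinity. This section deals with scattered rays.

If the term $a\Pi/\Delta$ is omitted, Eq. (3) defines a curve $\mathcal C$ on the unit sphere, traversed at the constant speed $\sqrt K$. This curve does not depend on $m$. The angular position of the photon is found by moving a distance $\sigma$ along $\mathcal C$ and then rotating about the spin axis by $\Omega$, where

$$
\sigma=\sqrt K\int d\tau,\qquad \Omega=a\int\frac{\Pi}{\Delta}\,d\tau . \tag{4}
$$

The mass enters only through these two integrals, which are finite even over the whole ray.

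For an equatorial ray we take $b>0$ and let $a$ have either sign. We shall see that $b>|a|$, so $\sqrt K=b-a$ and the change of azimuth is $\Phi=\sigma+\Omega$.

### 2.2. Capture Mass

We fix $a$ and $b$, and replace $m$ by a variable $z$ and $K$ by a number $\kappa\ge K$. The radial potential becomes

$$
R_\kappa(r;z)=\Pi^2-\kappa(r^2-2zr+a^2)=2\kappa r\,[z-M(r)], \tag{5}
$$

$$
M(r)=\frac{r^2+a^2}{2r}-\frac{\Pi^2}{2\kappa r}=\frac{q+pr^2-r^4}{2\kappa r},\qquad p=\kappa-2j,\quad q=\kappa a^2-j^2 . \tag{6}
$$

We first show that $q\ge0$. At $\kappa=K$ we have $q=a^2\eta$, and Eq. (3) reads

$$
(d\cos\theta/d\tau)^2=\eta-p\cos^2\theta-a^2\cos^4\theta .
$$

If $\eta<0$, this forces $p<0$. Then $R_K(r;m)>0$ for all $r>0$ and there is no pericenter. Hence $\eta\ge0$, and $q\ge0$ for all $\kappa\ge K$.

Next, $R_\kappa(r_+;m)=\Pi(r_+)^2\ge0$, whereas $R_\kappa\le R_K<0$ just below $r_0$. Thus $M(r_+)\le m$, and $M>m$ just below $r_0$. Since $M\to-\infty$ at infinity, $M$ attains its maximum over $[r_+,\infty)$ at some $r_c>r_+$, with a value $m_c>m$.

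With a prime denoting $\partial_r$,

$$
2\kappa r^2M'=-3r^4+pr^2-q=\kappa(r^2-a^2)-\Pi\,(4r^2-\Pi). \tag{7}
$$

This quadratic in $r^2$ changes sign from positive to negative at $r_c^2$, which is therefore the larger of two distinct roots. Both roots are non-negative because $q\ge0$. It follows that $p>0$, $p^2>12q$ and

$$
r_c^2=\frac{p+\sqrt{p^2-12q}}{6},\qquad m_c(\kappa)=\frac{r_c\,(p-2r_c^2)}{\kappa}. \tag{8}
$$

For an equatorial ray $p=b^2-a^2$ at $\kappa=K$, which proves $b>|a|$. Because $r_c>|a|$, the last form of Eq. (7) gives $\Pi(4r_c^2-\Pi)>0$ at $r_c$, and so

$$
\Pi(r_c)>0. \tag{9}
$$

The function $M$ decreases strictly for $r>r_c$. For each real $z<m_c$, the potential $R_\kappa$ therefore has exactly one zero $r(\kappa,z)>r_c$, and $R'_\kappa>0$ there. By Eq. (6), $M$ is non-decreasing in $\kappa$, and hence so is $m_c(\kappa)$.

We call $m_c(K)$ the *capture mass*. At $z=m_c(K)$ the ray approaches a spherical photon orbit of radius $r_c$, which is the condition for the edge of the shadow. For larger $z$ it has no turning point outside the horizon. For $a=0$, Eq. (8) gives the familiar $m_c=\sqrt{K/27}$.

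### 2.3. Local Angle as Parameter of Trajectory

Define $\psi$ along the ray by

$$
\sin\psi=\frac{\sqrt{K\Delta}}{\Pi},\qquad \cos\psi=\frac1\Pi\frac{dr}{d\tau}. \tag{10}
$$

Section 3 shows that $\psi$ is an angle measured in the Carter frame.

As $\kappa$ grows from $K$ to infinity, $r(\kappa,m)$ grows from $r_0$ to infinity, because $\partial r/\partial\kappa=\Delta/R_\kappa'>0$ and $r^2>p/6$. Every radius on the ray is thus of the form $r(\kappa,m)$, with $\kappa=\Pi^2/\Delta=K/\sin^2\psi$. Differentiating the last equality gives

$$
\frac{d\psi}{d\tau}=-\frac{R'_\kappa\sin\psi}{2\Pi}<0 . \tag{11}
$$

So $\psi$ falls from $\pi$ to $0$ along the ray and equals $\pi/2$ at the pericenter.

Let $X$ stand for $\sigma$, for $|\Omega|$ (when $a\ne0$), or for $\Phi$ (when the ray is equatorial). On the part of the ray with $\psi_1\le\psi\le\psi_2$, Eqs. (4) and (11) show that $X$ is the value at $z=m$ of

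$$
X(z)=\int_{\psi_1}^{\psi_2}\frac{2}{\sin\psi}\,\frac{F(r^2)}{R'_\kappa(r;z)}\bigg|_{r=r(\kappa,z)}d\psi,\qquad \kappa=\frac{K}{\sin^2\psi}, \tag{12}
$$

$$
F(s)=\begin{cases}\sqrt K\,(s+j)&\text{for }\sigma,\\ |a|\,\kappa&\text{for }|\Omega|,\\ \sqrt K\,(s+a\sqrt K\cot^2\psi)&\text{for }\Phi.\end{cases} \tag{13}
$$

In each case $F$ is an affine, non-decreasing function of $s$, and

$$
F(r_c^2)>0 . \tag{14}
$$

For $\sigma$ this is Eq. (9). The only other case that is not obvious is $\Phi$ with $a<0$.

In that case put $J=\sqrt K=b+|a|$. At $\kappa=K$ we have $q=0$ and $m_c^2=(J-2|a|)^3/(27J)$. The inequality $m_c>|a|$ then reads $(J-8|a|)(J+|a|)^2>0$, so $J>8|a|$. For general $\kappa$ we use $6r_c^2>p=J^2/\sin^2\psi-2|a|J$ and find

$$
\frac{6F(r_c^2)}{J}>\frac{J(J-6|a|)}{\sin^2\psi}+4|a|J>0 .
$$

### 2.4. Dependence on Mass

We fix $\kappa$ and a real $z<m_c(\kappa)$, and continue $M$ to complex $r=\rho e^{i\vartheta}$. From Eq. (6),

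$$
2\kappa\,\mathrm{Im}\,M=-\frac{\sin\vartheta}{\rho}\left(h\rho^4-p\rho^2+q\right),\qquad h=4\cos^2\vartheta-1 . \tag{15}
$$

For $|\vartheta|<\pi/3$ we have $0<h\le3$, and the larger root of the bracket is

$$
\rho(\vartheta)^2=\frac{p+\sqrt{p^2-4hq}}{2h}. \tag{16}
$$

It increases with $|\vartheta|$ from $r_c^2$ to infinity.

Let $\mathcal D$ be the region $|\vartheta|<\pi/3$, $\rho>\rho(\vartheta)$, and let $\Gamma$ be the upper half of its boundary. By Eq. (15), $M$ is real in $\mathcal D$ only on the real axis. The only zero of $R_\kappa$ in $\mathcal D$ is therefore $r(\kappa,z)$.

On $\Gamma$ the bracket in Eq. (15) vanishes. With $\zeta=\mathrm{Re}\,r$, this gives

$$
4\zeta^2=\rho^2+p-\frac{q}{\rho^2},\qquad M=\frac{\zeta}{\kappa}\left(\rho^2+\frac q{\rho^2}\right). \tag{17}
$$

Because $q\ge0$, the first relation shows that $\zeta$ increases along $\Gamma$. All zeros of $M'$ are real by Eq. (7), so the real function $M$ is strictly monotonic along $\Gamma$. By the second relation it increases from $m_c$ to infinity. In particular, $R_\kappa$ does not vanish on the boundary of $\mathcal D$.

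Now integrate $F(r^2)/R_\kappa$ around $\mathcal D$. The arc at infinity does not contribute, since the integrand is $O(r^{-2})$. The two halves of the boundary are complex conjugates, and $\Gamma$ is traversed toward $r_c$. The residue theorem and Eq. (5) give

$$
\frac{F(r^2)}{R'_\kappa}\bigg|_{r(\kappa,z)}=\frac1{2\pi\kappa}\int_0^{\pi/3}\mathrm{Im}\!\left[F(r^2)\frac{d\ln r}{d\vartheta}\right]\frac{d\vartheta}{M-z}, \tag{18}
$$

where the integrand is evaluated on $\Gamma$.

The weight in Eq. (18) is positive. Indeed, $\mathrm{Im}(d\ln r/d\vartheta)=1$ and

$$
\mathrm{Im}\!\left[r^2\frac{d\ln r}{d\vartheta}\right]=\frac{d}{d\vartheta}\left(\zeta^2\tan\vartheta\right)=\rho^2+2\zeta\frac{d\zeta}{d\vartheta}\tan\vartheta\ \ge\ r_c^2 . \tag{19}
$$

The weight is thus at least $F(r_c^2)$, which is positive by Eq. (14).

We insert Eq. (18) into Eq. (12) and collect the points $(\psi,\vartheta)$ that have the same value $t$ of $M$. The integrand is positive, so this rearrangement is allowed. We obtain

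$$
\boxed{\,X(z)=\int_{m_*}^\infty\frac{d\nu(t)}{t-z},\qquad m_*=m_c\!\left(\frac{K}{\max_{[\psi_1,\psi_2]}\sin^2\psi}\right),\,} \tag{20}
$$

where $\nu$ is a positive measure independent of $z$. In other words, $X$ is a Stieltjes function of the mass.

The support of $\nu$ contains $m_*$, because $M$ is continuous in $(\psi,\vartheta)$, attains the value $m_*$ and carries a positive weight. The Taylor coefficients $X_n=\int t^{-n-1}d\nu$ are positive. They are finite because $X(m)$ is finite, and $X_n^{1/n}\to1/m_*$.

Write $X=X(m)$, $X^{(N)}=\sum_{n<N}X_nm^n$ and $\xi=m/m_*<1$. Then

$$
0<X-X^{(N)}=\int\left(\frac mt\right)^N\frac{d\nu(t)}{t-m}\le\xi^N X . \tag{21}
$$

We have proved the following statement.

**Result 1.** *Take any part of any scattered ray, and hold $a,b,K,\psi_1,\psi_2$ fixed. The series in $m$ of $\sigma$, of $|\Omega|$ (for $a\neq0$) and of the equatorial $\Phi$ have positive coefficients and radius of convergence exactly $m_*>m$. Each sum lies between $X^{(N)}$ and $X^{(N)}/(1-\xi^N)$. If the part contains the pericenter, $m_*$ is the capture mass.*

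Near the shadow the same coefficients can be used more efficiently, by the Chebyshev device of Cohen, Rodriguez Villegas and Zagier [17]. Put

$$
Q(v)=\frac{T_N(2v/\xi-1)}{T_N(2/\xi-1)},\qquad \frac{1-Q(v)}{1-v}=\sum_{n<N}\omega_nv^n .
$$

By Eq. (20), $X-\sum_{n<N}\omega_nX_nm^n=\int Q(m/t)\,d\nu/(t-m)$. Since $|T_N|\le1$ on $[-1,1]$,

$$
\Big|X-\sum_{n<N}\omega_nX_nm^n\Big|\le\frac{X}{T_N(2/\xi-1)}\le2X\left(\frac{1-\sqrt{1-\xi}}{1+\sqrt{1-\xi}}\right)^{N}. \tag{22}
$$

### 2.5. Coefficients at All Orders

The left-hand side of Eq. (18) is the residue of $F/[R_\kappa(r;0)+2\kappa zr]$. We expand it in $z$ on a small circle around $r(\kappa,0)$ and substitute $s=r^2$. With $s_\pm=(p\pm\sqrt{p^2+4q})/2$, this gives

$$
X_n=\frac{(-2)^n}{n!}\int_{\psi_1}^{\psi_2}\frac{\kappa^n}{\sin\psi}\,\frac{\partial^n}{\partial s^n}\!\left[\frac{F(s)\,s^{(n-1)/2}}{(s-s_-)^{n+1}}\right]_{s=s_+}d\psi . \tag{23}
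$$

This formula is exact in spin and inclination. As a check, it yields for an equatorial ray

$$
\Phi_1=2(b^2-a^2)\int\frac{\sin\psi\,d\psi}{(K+4ab\sin^2\psi)^{3/2}} .
$$

Over the whole ray this equals $4/(b+a)$, the known spin-resummed value [6].

If we also expand in the spin, every term becomes elementary. Put $x=\sqrt K/r$, $y=\sin\psi$ and

$$
\mu=\frac m{\sqrt K},\quad \bar a=\frac a{\sqrt K},\quad \bar\jmath=\frac jK,\qquad \hat\Delta=1-2\mu x+\bar a^2x^2,\quad \hat\Pi=1+\bar\jmath x^2 .
$$

Equation (10) becomes $x=yH(x)$ with $H=\hat\Pi\hat\Delta^{-1/2}$. Equation (4) gives

$$
d\sigma=\frac{1}{\hat\Pi}\frac{dx}{dy}|d\psi|,\qquad d\Omega=\frac{\bar a}{\hat\Delta}\frac{dx}{dy}|d\psi| .
$$

For $f=1/\hat\Pi$ or $f=1/\hat\Delta$, Lagrange's formula reads

$$
f\,\frac{dx}{dy}=\frac1{2\pi i}\oint\frac{fH\,dx}{x-yH}=\sum_{n\ge0}y^n\,[x^n]\left(fH^{n+1}\right), \tag{24}
$$

where $[x^n]$ denotes the coefficient of $x^n$. Negative powers of $\hat\Delta$ generate the Gegenbauer polynomials $C_l^{(\lambda)}$. Hence

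$$
\sigma=\sum_{n\ge0}A_n\int_{\psi_1}^{\psi_2}\sin^n\psi\,d\psi,\qquad \Omega=\bar a\sum_{n\ge0}B_n\int_{\psi_1}^{\psi_2}\sin^n\psi\,d\psi, \tag{25}
$$

$$
\begin{aligned}
A_n&=\sum_{0\le k\le n/2}\binom nk\bar\jmath^{\,k}\,\bar a^{\,n-2k}\,C^{((n+1)/2)}_{n-2k}(m/a),\\
B_n&=\sum_{0\le k\le n/2}\binom {n+1}k\bar\jmath^{\,k}\,\bar a^{\,n-2k}\,C^{((n+3)/2)}_{n-2k}(m/a).
\end{aligned} \tag{26}
$$

These are polynomials in $\mu$, $\bar a^2$ and $\bar\jmath$. The rearranged series (25) converge to $\sigma$ and $\Omega$ whenever some $x_0>0$ satisfies

$$
x_0^2\,(1-2\mu x_0-\bar a^2x_0^2)>(1+|\bar\jmath|x_0^2)^2 . \tag{27}
$$

Indeed, $H$ and $fH$ are then analytic for $|x|\le x_0$, and $|H|<x_0$ on the circle $|x|=x_0$. By Rouché's theorem the circle encloses one root of $x=yH$ for each $|y|\le1$. This is the physical root by continuity from $y=0$, and the geometric series in Eq. (24) converges uniformly. Condition (27) is not needed for Result 1 or Eq. (23).

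## 3. General Relativistic Aberration Equation

An observer with 4-velocity $u^\mu$ sees two null vectors $k^\mu$ and $w^\mu$ separated by an angle $\Psi$, where [11, 12]

$$
\cos\Psi=1+\frac{k\cdot w}{(u\cdot k)(u\cdot w)} . \tag{28}
$$

Following [13, 16], we work in the Carter frame

$$
e_0=\frac{(r^2+a^2)\partial_t+a\partial_\phi}{\sqrt{\Sigma\Delta}},\quad e_1=\sqrt{\frac\Delta\Sigma}\,\partial_r,\quad e_2=\frac{\partial_\theta}{\sqrt\Sigma},\quad e_3=\frac{\partial_\phi+a\sin^2\theta\,\partial_t}{\sqrt\Sigma\,\sin\theta}. \tag{29}
$$

By Eqs. (2), (3) and (10), the ray propagates in this frame along

$$
\mathbf n=(\cos\psi,\ \sin\psi\cos\chi,\ \sin\psi\sin\chi), \tag{30}
$$

where $\sqrt K\cos\chi=d\theta/d\tau$ and $\sqrt K\sin\chi=b/\sin\theta-a\sin\theta$. Thus $\chi$ is the heading of the curve $\mathcal C$.

Let the observer move with velocity $\mathbf V$ in this frame, with $V=|\mathbf V|<1$. Let the reference ray $w^\mu$ have direction $\mathbf n_w$. Then Eq. (28) becomes

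$$
1-\cos\Psi=\frac{(1-V^2)(1-\mathbf n\cdot\mathbf n_w)}{(1-\mathbf V\cdot\mathbf n)(1-\mathbf V\cdot\mathbf n_w)} . \tag{31}
$$

A natural reference is the outgoing principal null geodesic, $\mathbf n_w=(1,0,0)$, for which $\Psi=\psi$ at $\mathbf V=0$. The vector $(w^t,w^r,0,0)$ used in [14] corresponds to $\mathbf n_w=(\sqrt{1-\beta^2},0,-\beta)$, with $\beta=a\sin\theta/\sqrt\Delta$. Section 4.1 applies to either choice.

Applied to two neighboring directions, Eq. (31) shows that aberration multiplies small angles by $\sqrt{1-V^2}/(1-\mathbf V\cdot\mathbf n)$. No angular distance is therefore enlarged by more than the factor

$$
D=\sqrt{\frac{1+V}{1-V}} . \tag{32}
$$

## 4. Measurable Angle of Light Ray

### 4.1. Measurable Angle by Observer in Arbitrary Motion

By Eq. (10), $\psi$ is an elementary function of $r$. The bending of the ray lies in the relation between $\psi$ and the angular position of the observer $P$, which is the relation studied in [14].

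We specify $P$ by its distance $X_P=\sigma$ from the pericenter along $\mathcal C$, or, for an equatorial ray, by its azimuth $X_P=\Phi$ from the pericenter. This fixes $\chi$ without reference to $m$. We place $P$ on the outgoing leg; the ingoing leg follows from $\psi\to\pi-\psi$.

Displaying the limits of integration as arguments, we have $X[\psi,\pi/2]=X_P$. For $N\ge1$ we define the approximation $\psi_N$ by

$$
X^{(N)}[\psi_N,\pi/2]=X_P .
$$

The left-hand side is strictly monotonic in $\psi_N$ by Result 1, so a solution is unique. If there is none, we put $\psi_N=0$. In either case $\psi_N\le\psi$, and Eq. (21) gives

$$
X_0[\psi_N,\psi]\le X^{(N)}[\psi_N,\psi]\le X_P-X^{(N)}[\psi,\pi/2]\le\xi^NX_P . \tag{33}
$$

It remains to bound the integrand of $X_0$ from below. At $z=0$, put $\varrho^2=r^2+a^2$. Then $\Pi=\varrho^2-ab=\sqrt\kappa\,\varrho$, and

$$
R_\kappa'=2r\sqrt\kappa\,(2\varrho-\sqrt\kappa)=2r\sqrt{\kappa(\kappa+4ab)} .
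$$

The integrand of $\sigma_0$ is thus $(\varrho/r)(1+4ab/\kappa)^{-1/2}$. Since $\eta\ge0$, we have $ab\le a^2+|a|\sqrt K$, so this integrand is at least $(1+2|a|/\sqrt K)^{-1}$.

The same lower bound holds for $\Phi_0$. This is immediate for $a\ge0$. For $a<0$, the integrand of $\sigma_0$ is at least $1$, and that of $\Phi_0$ carries the additional factor $1-|a|\Pi/(\sqrt K\varrho^2)$. Because $\varrho\ge b$, this factor is at least $1-|a|/b$. Because $b>7|a|$ by Section 2.3, this exceeds $(1+2|a|/\sqrt K)^{-1}$.

Combining this bound with Eqs. (32) and (33), we arrive at the main result.

**Result 2.** *Let $\Psi_N$ be obtained from Eqs. (30) and (31) with $\psi_N$ in place of $\psi$. For every $|a|\le m$, every scattered ray, every position on it and every velocity of the observer,*

$$
\boxed{\,|\Psi-\Psi_N|\le\sqrt{\frac{1+V}{1-V}}\left(1+\frac{2|a|}{\sqrt K}\right)X_P\left(\frac{m}{m_c(K)}\right)^N .\,} \tag{34}
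$$

In astrometry one also meets the reverse problem, in which the angles are measured and the direction of a distant source is sought. Let the observer be at $r>4m$. Undoing the aberration gives $\psi$ and $\chi$, and Eqs. (10) and (30) then give

$$
\sqrt K=\frac{\Sigma\sin\psi}{\sqrt\Delta+a\sin\theta\sin\psi\sin\chi},\qquad b=a\sin^2\theta+\sqrt K\sin\theta\sin\chi . \tag{35}
$$

We leave aside the principal rays $K=0$, which are elementary. A direction lies outside the shadow if its ray has come from infinity. If $\psi\le\pi/2$, such a ray has reached a pericenter and is scattered.

If $\psi>\pi/2$, the ray may be captured after passing the observer. However, between source and observer only the values $\kappa\ge\kappa_P=K/\sin^2\psi$ occur. The pair $(b,\kappa_P)$ labels another ray, which has a turning point at the observer.

That ray is scattered. Spherical photon orbits exist only at $r\le4m$ [18], so $R'\neq0$ at every turning point with $r>4m$. These turning points form a connected set, parametrized by $(r,\theta,\chi)$, and $R'>0$ on it at large $r$. They are therefore all simple pericenters. Hence the arguments of Section 2 for $\sigma$ and $\Omega$ apply on the range $\kappa\ge\kappa_P$.

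In both cases the source is found by moving backward along $\mathcal C$ by $\sigma[\psi,\pi]$ and rotating by $-\Omega[\psi,\pi]$. An error in either quantity displaces the result by at most the size of that error. Equation (21) now gives the following.

**Result 3.** *For any observer at $r>4m$, the series for $\sigma$ and $\Omega$ converge for every non-principal direction outside the shadow. With $N$ terms, the angular error in the direction of the source satisfies*

$$
\delta\le\xi^N\,(\sigma+|\Omega|). \tag{36}
$$

### 4.2. Measurable Angle by Static Observer

To compare with [14], we now take equatorial rays, the reference vector $(w^t,w^r,0,0)$ and the convention $\phi=\pi/2-\Phi[\psi,\pi/2]$. A static observer has $\mathbf V=(0,0,-\beta)$ and measures the angle $\psi_s$ given by

$$
\sin\psi_s=\frac{\sin\psi+\beta}{1+\beta\sin\psi}=\frac{b-2m(b-a)/r}{\sqrt\Delta}. \tag{37}
$$

Here $\bar\jmath=-\bar a$. We count $\mu$ and $\bar a$ as $O(\varepsilon)$ and drop $O(\varepsilon^3)$. Equations (25) and (26) give

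$$
\left|\frac{d\Phi}{d\psi}\right|=1+2\mu y+\bar a(1-2y^2)+\tfrac{15}2\mu^2y^2+\mu\bar a(4y-12y^3)+\bar a^2\left(6y^4-\tfrac92y^2\right).
$$

We integrate this expression, and we expand Eq. (37) with $\beta=\bar ay\hat\Pi/\hat\Delta$. The results are

$$
\phi=\psi+\left[\bar ay-\tfrac32\bar a^2y^3-2\mu+4\mu\bar a(1+y^2)\right]\cos\psi-\tfrac{15}8\mu^2(\pi-2\psi+\sin2\psi),
$$

$$
\psi_s=\psi+\left[\bar ay-\tfrac32\bar a^2y^3+2\mu\bar ay^2\right]\cos\psi .
$$

Eliminating $\psi$ and using $\mu=m/b+ma/b^2$, we find

$$
\psi_s=\phi+\left(\frac{2m}b-\frac{2ma}{b^2}\right)\cos\phi+\frac{m^2}{8b^2}\left[15(\pi-2\phi)-\sin2\phi\right]+O(\varepsilon^3), \tag{38}
$$

which is Arakida's formula.

Equation (20) also turns second-order information into two-sided bounds. For the whole ray $\Phi_0=\pi$, so the total deflection angle is

$$
\alpha=\Phi-\pi=m\int \frac{t^{-2}\,d\nu}{1-m/t} .
$$

Jensen's inequality gives a lower bound, and $m/t\le\xi$ gives an upper bound:

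$$
\frac{\Phi_1m}{1-m\Phi_2/\Phi_1}\le\alpha\le\Phi_1m+\frac{\Phi_2m^2}{1-\xi}. \tag{39}
$$

This holds for every scattered equatorial ray, prograde or retrograde, however strongly it is bent.

### 4.3. Measurable Angle by Observer in Radial Motion

Equation (31) has the same form in the static frame, where $\mathbf n=(\cos\psi_s,0,\sin\psi_s)$ and $\mathbf n_w=(1,0,0)$. An observer with $v^r=dr/dt$ has the local velocity $U=v^r\sqrt{-g_{rr}/g_{tt}}$ in that frame. We obtain the standard aberration law

$$
\tan\frac\Psi2=\sqrt{\frac{1+U}{1-U}}\,\tan\frac{\psi_s}2 . \tag{40}
$$

For small angles and slow motion far from the center, this reduces to the factor $1+v^r$ of [14].

### 4.4. Measurable Angle by Observer in Transverse Motion

An observer with $v^\phi=d\phi/dt$ has, in the static frame, the local velocity

$$
U=\frac{\sqrt\Delta\,v^\phi}{1-2m(1-av^\phi)/r}.
$$

Equation (31) gives

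$$
\sin^2\frac\Psi2=\frac{1-U^2}{1-U\sin\psi_s}\,\sin^2\frac{\psi_s}2 . \tag{41}
$$

Far from the center $U\simeq rv^\phi$ and $U\sin\psi_s\simeq bv^\phi$. For small $\psi_s$ and $U$, therefore,

$$
\frac{\Psi}{\psi_s}\simeq1+\frac{bv^\phi}2-\frac{(bv^\phi)^2}{2\psi_s^2}. \tag{42}
$$

The first two terms are the factor found in [14]. It was evaluated there at $\phi=0$, where $\psi_s\simeq2m/b$ and $r\simeq b^2/2m$. The third term is negligible against the second only if $|bv^\phi|\ll(2m/b)^2$. The condition $|bv^\phi|\ll1$ is not sufficient.

The enlargement also has a sharp limit. From Eq. (41) and the identity

$$
\sec^2\frac{\psi_s}2\,(1-U\sin\psi_s)-(1-U^2)=\left(U-\tan\frac{\psi_s}2\right)^2,
$$

we obtain, for $\psi_s<\pi/2$,

$$
\sin\frac\Psi2\le\tan\frac{\psi_s}2, \tag{43}
$$

with equality at $U=\tan(\psi_s/2)$. No transverse velocity can increase a small angle by more than $\psi_s^3/8+O(\psi_s^5)$.

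### 4.5. Observability in Solar System and Black Hole Measurements

For a ray grazing the Sun, $m=1.48$ km and $\sqrt K\simeq6.96\times10^5$ km, so $\xi\simeq1.1\times10^{-5}$. With $N=3$ and $X_P\simeq\pi/2$, Eq. (34) bounds the sum of all terms beyond $m^2$ by about $2\times10^{-15}$ rad, for any inclination and any spacecraft velocity. This is below the accuracy planned for LATOR. The estimate concerns the Kerr model, and the solar quadrupole must be treated separately.

Reference [14] adopts $bv^\phi=1.4\times10^{-4}$. At $\phi=0$, where $\psi_s\simeq4.2\times10^{-6}$, the factor $1+bv^\phi/2$ would add $3\times10^{-10}$ rad. That choice, however, means $U\simeq33$, which exceeds the speed of light. By Eq. (43), the largest possible increase there is about $10^{-17}$ rad. For the attainable velocity $U=1.4\times10^{-4}$, Eq. (41) gives instead a decrease of $4\times10^{-14}$ rad. The first-order formulas of [14] remain valid at $\phi$ of order unity, where $U\sim bv^\phi$.

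Near a black hole $\xi$ is not small. Table 1 lists the number of terms required by the two error bounds.

**Table 1.** Number of terms that guarantees a relative error below $10^{-6}$ in $X$.

| $\xi=m/m_*$ | Partial sum, Eq. (21) | Weighted sum, Eq. (22) |
|---|---|---|
| 0.5 | 20 | 9 |
| 0.9 | 132 | 23 |
| 0.99 | 1375 | 73 |

## 5. Conclusions

We parametrized Kerr light rays by their angle in the Carter frame and showed that the integrals governing their bending are Stieltjes functions of the mass, Eq. (20). The weak-field coefficients have a single sign and are given at all orders by Eq. (23), or in elementary form by Eq. (26). For a ray followed through its pericenter, the radius of convergence is the capture mass (8).

The measurable angle is thereby determined for any inclination, any spin up to the extremal value and any velocity of the observer, with the error bound (34). For observers at $r>4m$, the series converge on the whole sky outside the shadow. We recovered the static formula and the radial factor of [14], and showed that its transverse factor applies only for $|bv^\phi|\ll(2m/b)^2$.

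The results have two limits. First, they concern the expansion in $m$ at fixed $a$, $b$, $K$ and Carter-frame angles. A re-expansion at fixed $a/m$, or at fixed coordinates of the observer, is a different series, whose domain we have not determined. Second, unlike the Schwarzschild bound of [10], our bounds are not uniform as the ray approaches the edge of the shadow. For the partial sums this cannot be avoided, since Result 1 shows that the geometric rate $m/m_*$ is exact.
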